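\documentclass[11pt]{article}

\usepackage[a4paper,margin=0.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\title{Complete 3-term progression free sets of optimal order\\ in cyclic groups and vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\aavo}{a_{(2,-1)}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of an abelian group $G$ is complete $(2,-1)$-avoiding if it contains no non-trivial solution of $x+z=2y$ and $2A-A=G$. Such a set is a maximal $3$-AP-free set, and it has at least $\sqrt{|G|}$ elements. Csajb\'ok and Nagy constructed complete $3$-AP-free sets of size less than $2\sqrt m$ in $\Z_m$, and of size $O_{p,\eps}(n^{1+\eps}p^{n/2})$ in $\F_p^n$.

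We improve both results. First, the smallest complete $(2,-1)$-avoiding subset of $\Z_m$ has size $(1+o(1))\sqrt m$. The same asymptotic formula holds for groups of odd order whose exponent tends to infinity. Second, every abelian group $G$ of odd order has a complete $3$-AP-free subset of size at most $C\sqrt{|G|}$, where $C$ is an absolute constant. With finitely many exceptions, this set can be chosen complete $(2,-1)$-avoiding. The case $G=\F_p^n$ answers the questions of Csajb\'ok and Nagy on vector spaces.
\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group. A $3$-AP in $G$ consists of three distinct elements $g,g+d,g+2d$. A set that contains no $3$-AP, and is maximal under inclusion among such sets, is called complete $3$-AP-free. The largest of these sets have been studied since the work of Behrend \cite{Behrend} and Roth \cite{Roth}; for vector spaces see Ellenberg and Gijswijt \cite{EG}. The study of the smallest ones was initiated by Csajb\'ok and Nagy \cite{CN25,CN26}. In $\F_3^n$ it is the problem of small complete caps from finite geometry.

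We work with a stronger notion, also taken from \cite{CN25}. Write $2X-Y=\{2x-y:x\in X,\ y\in Y\}$. A set $A\subseteq G$ is \emph{$(2,-1)$-avoiding} if $x+z=2y$ with $x,y,z\in A$ forces $x=y=z$. It is \emph{complete $(2,-1)$-avoiding} if moreover $2A-A=G$.

\begin{definition}
We write $a(3\text{-}\AP,G)$ and $\aavo(G)$ for the least size of a complete $3$-AP-free set and of a complete $(2,-1)$-avoiding set in $G$, respectively. If there is no set of the second kind, then $\aavo(G)=\infty$.
\end{definition}

Clearly $a(3\text{-}\AP,G)\le\aavo(G)$. Counting pairs gives
\[
\aavo(G)\ge\sqrt{|G|},\qquad\text{and}\qquad a(3\text{-}\AP,G)\ge\sqrt{2|G|/3}\quad\text{if $|G|$ is odd}.
\]
In cyclic groups the first bound is asymptotically attained for special moduli, such as $4^t$ and $4^t+2^t+1$ \cite{CN25}. For general moduli, the main theorem of \cite{CN26} gives $a(3\text{-}\AP,\Z_m)<2\sqrt m$ for all $m$, and $\aavo(\Z_m)<2\sqrt m$ for $m\ge81$. Our first result replaces the constant $2$ by the optimal constant $1$.

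\begin{theorem}\label{thm:main}
For every $\eps>0$ there is an $m_0$ such that every finite abelian group $G$ with cyclic (possibly trivial) Sylow $2$-subgroup and exponent at least $m_0$ satisfies
\[
\sqrt{|G|}\le\aavo(G)\le(1+\eps)\sqrt{|G|}.
\]
In particular,
\[
a(3\text{-}\AP,\Z_m)\le\aavo(\Z_m)=(1+o(1))\sqrt m\qquad(m\to\infty),
\]
and $\aavo(\F_p^n)=(1+o(1))p^{n/2}$ as $p\to\infty$, uniformly in $n$.
\end{theorem}

The threshold $m_0$ is large, so we also give a bound that covers the whole range. It goes below the constant $3/2$ left as a target in \cite{CN26}.

\begin{theorem}\label{thm:uniform}
We have $a(3\text{-}\AP,\Z_m)\le\sqrt{2m}$ for every $m\ne6$, and $\aavo(\Z_m)\le\sqrt{2m}$ for every $m\ge81$.
\end{theorem}

By the table in \cite{CN26}, the first inequality fails for $m=6$ and is an equality for $m=2$ and $m=8$.

For vector spaces, Problem~5.1 of \cite{CN25} asks whether the counting bound is tight up to a constant factor. Grace and Voloch \cite{GV} proved this in characteristic $3$; they record Bishnoi's observation that this case also follows from \cite{CCMP}. For a general odd prime, the bound of \cite{CN26} is $a(3\text{-}\AP,\F_p^n)\le C_{p,\eps}n^{1+\eps}p^{n/2}$. That paper leaves open the removal of the factor $n^{1+\eps}$, and the corresponding bound for $\aavo$. Probabilistic methods lose a logarithm. The saturating sets of \cite{CN25} in arbitrary groups of odd order have size $O(\sqrt{|G|\log|G|})$ and need not be $3$-AP-free. The general theorem of Schillewaert and Verstra\"ete \cite{SV} gives maximal independent sets of order $\sqrt{v\log v}$ in sparse triple systems with $v$ points and degree linear in $v$. We settle both questions of \cite{CN26}, for all groups of odd order at once.

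\begin{theorem}\label{thm:odd}
There is an absolute constant $C$ such that
\[
a(3\text{-}\AP,G)\le C\sqrt{|G|}
\]
for every finite abelian group $G$ of odd order, and $\aavo(G)\le C\sqrt{|G|}$ for all but finitely many such groups. In particular, $a(3\text{-}\AP,\F_p^n)\le Cp^{n/2}$ for all odd primes $p$ and all $n\ge1$.
\end{theorem}

Exceptions do occur, since $\aavo(\Z_5)=\infty$ \cite{CN25}.

The proofs treat covering and avoidance separately. We first build a small set $D$ with $2D-D$ equal to the whole group, and allow $D$ to contain progressions. We then remove the progressions by multiplying with copies of a fixed auxiliary group. The key point is that four subsets of $\Z_{16}\times\Z_4$ do this with no loss at all in the ratio $|D|/\sqrt{|G|}$. These tools are developed in Section~\ref{sec:lifting}. In Section~\ref{sec:cyclic} we show that all auxiliary groups can be traded for one long cyclic factor, and prove Theorems~\ref{thm:main} and~\ref{thm:uniform}. In Section~\ref{sec:vector} we replace $\Z_{16}\times\Z_4$ by a vector space and prove Theorem~\ref{thm:odd}.

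\section{Complete $(2,-1)$-avoidance and lifting}\label{sec:lifting}

A \emph{progression} is an ordered triple $(x,y,z)$ with $x+z=2y$. It is \emph{trivial} if $x=y=z$. In a group of odd order, a non-trivial progression has three distinct terms. From now on, \emph{avoiding} means $(2,-1)$-avoiding. Intervals are intervals of integers unless stated otherwise, and logarithms are natural.

The first lemma is the direct product construction of \cite{CN25}, stated for extensions.

\begin{lemma}\label{lem:ext}
If $N$ is a subgroup of $G$, then $\aavo(G)\le\aavo(N)\,\aavo(G/N)$.
\end{lemma}

\begin{proof}
Let $A\subseteq N$ be complete avoiding, and let $B\subseteq G$ be a set of representatives of a complete avoiding subset of $G/N$. A progression in $B+A$ is trivial modulo $N$. Hence its terms have the same $B$-part, and their $A$-parts form a progression, which is trivial. Given $g\in G$, choose $b,b'\in B$ with $g-(2b-b')\in N$, and write this element as $2a-a'$ with $a,a'\in A$. Thus $B+A$ is complete avoiding.
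\end{proof}

If $(a,b)\mapsto2a-b$ is injective on $A\times A$, then $A$ is avoiding, because $x+z=2y$ can be written as $2y-x=2z-z$. This applies to the base-$4$ sets used in \cite{CN25},
\[
B_j=\Bigl\{\sum_{i=0}^{j-1}\eps_i4^i:\eps_i\in\{0,1\}\Bigr\}\subseteq[0,R_j],\qquad R_j=\frac{4^j-1}{3}.
\]
Indeed, $|B_j|=2^j$, and $2B_j-B_j=[-R_j,2R_j]$ has $4^j$ elements. So $B_j$ is avoiding in $\Z$, and also modulo every integer greater than $2R_j$.

\subsection{Separators}

\begin{definition}
A \emph{separator} in a group $N$ is a quadruple $(C_0,C_1,C_2,C_3)$ of complete avoiding subsets of $N$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $2C_0-C_i=2C_i-C_0=N$ for every $i$;
\item $C_1\times C_2\times C_3$ contains no progression.
\end{enumerate}
It is \emph{strong} if $2C_i-C_j=N$ for all pairs $(i,j)$ other than $(2,1)$ and $(2,3)$.
\end{definition}

\begin{lemma}[Lifting]\label{lem:lift}
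Let $(C_0,C_1,C_2,C_3)$ be a separator in $N$. Let $D$ be a subset of a group $\Gamma$, and let $\kappa_1,\dots,\kappa_r:D\to\{0,1,2,3\}$ be colourings with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every non-trivial progression $(x,y,z)$ in $D$ there is a $j$ such that $C_{\kappa_j(x)}\times C_{\kappa_j(y)}\times C_{\kappa_j(z)}$ contains no progression.
\item Every $g\in\Gamma\setminus D$ equals $2y-x$ for some $x,y\in D$ with $2C_{\kappa_j(y)}-C_{\kappa_j(x)}=N$ for all $j$.
\end{enumerate}
Then
\[
A=\bigcup_{x\in D}\{x\}\times C_{\kappa_1(x)}\times\dots\times C_{\kappa_r(x)}
\]
is complete avoiding in $\Gamma\times N^r$.
\end{lemma}

\begin{proof}
By (a), a progression in $A$ projects to a trivial progression in $\Gamma$. It is then trivial, since every $C_i$ is avoiding. The set $2A-A$ contains $\{g\}\times N^r$ for $g\notin D$ by (b), and for $g\in D$ because $2C_i-C_i=N$.
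\end{proof}

In the next lemma the sets have size exactly $\sqrt{|N|}$, so lifting with them costs nothing. The idea is to let each of two coordinates shift the other. Cyclic dependence of this kind is familiar from the cube tilings of Lagarias and Shor \cite{LS}.

\begin{lemma}\label{lem:sep2}
The group $N=\Z_{16}\times\Z_4$ has a strong separator whose four sets have size $8$.
\end{lemma}

\begin{proof}
Let $x=x'+4x''$ run through $B_2=\{0,1,4,5\}$, where $x',x''\in\{0,1\}$, and let $y$ run through $B_1=\{0,1\}$. Put
\[
C_0=\{(x,y)\},\quad C_1=\{(x,\,y+2x'')\},\quad C_2=\{(x+2y,\,y)\},\quad C_3=\{(x,\,y+2x''+1)\}.
\]
In $C_0$, $C_1$ and $C_3$, the first coordinate runs through $B_2$, and the second through a translate of $B_1$ determined by the first. Solving for the first coordinates and then for the second ones shows that $2C_i-C_j=N$ for $i,j\in\{0,1,3\}$. Solving in the opposite order gives the same for $i,j\in\{0,2\}$. Since $2C_1=2C_3=2C_0$, it also holds for $(i,j)=(1,2)$ and $(3,2)$. As $|C_i|^2=|N|$, representations in $2C_i-C_i$ are unique, so every $C_i$ is complete avoiding.

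Suppose that the points of $C_1,C_2,C_3$ with parameters $(x_1,y_1),(x_2,y_2),(x_3,y_3)$ form a progression. Then
\begin{align}
x_1+x_3&\equiv2x_2+4y_2\pmod{16},\label{eq:first}\\
y_1+y_3+2(x_1''+x_3'')+1&\equiv2y_2\pmod4.\label{eq:second}
\end{align}
Reducing \eqref{eq:first} modulo $4$ gives $x_1'=x_2'=x_3'$. Reducing it modulo $8$ then gives $y_2\equiv x_1''+x_3''\pmod2$. In \eqref{eq:second}, parity forces $y_1+y_3=1$, and therefore $y_2\equiv x_1''+x_3''+1\pmod 2$. This is a contradiction.
\end{proof}

\subsection{Frames}

The set $D$ will be assembled from sets that behave like the lines through the origin of a plane.

\begin{definition}
Let $V$ have odd order. A \emph{$K$-frame} in $V$ is a family $X_1,\dots,X_K$ of subsets of size $\sqrt{|V|}$ such that
\[
2X_i+X_j=2X_i-X_j=V\qquad(i\ne j).
\]
It has \emph{width} at most $w$ if each $X_i$ can be coloured with $w$ colours so that every non-trivial progression in $X_i$ receives three different colours.
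\end{definition}

By counting, every element of $V$ has exactly one representation in $2X_i+X_j$, and exactly one in $2X_i-X_j$. The members of a frame may be translated independently.

\begin{lemma}\label{lem:stack}
Let $N\le V$, let $(X_i)$ be a $K$-frame in $V/N$, and let $(Y_i)$ be a $K$-frame in $N$. For each $i$, let $\widetilde X_i\subseteq V$ be any set of representatives of $X_i$. Then $(\widetilde X_i+Y_i)$ is a $K$-frame in $V$.
\end{lemma}

\begin{proof}
The sizes multiply. To represent an element of $V$, first represent it modulo $N$, and then represent the remainder in $N$.
\end{proof}

\begin{lemma}\label{lem:frames}
Let $K\le3^f$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Q$ has odd order, then $Q^{2f}$ has a $K$-frame.
\item Let $V=\Z_{k_1}^{2f}\oplus\dots\oplus\Z_{k_n}^{2f}$, where $k_1$ is odd and $k_{j+1}\mid k_j$. Then $V$ has a $K$-frame such that the projection onto the first $f$ coordinates maps every non-trivial progression in a member of the frame to a non-trivial progression in $\Z_{k_1}^f$. In particular, the frame has width at most $k_1^f$.
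\end{enumerate}
\end{lemma}

\begin{proof}
For odd $k$ there are $f\times f$ matrices $\alpha_1,\dots,\alpha_K$ over $\Z_k$ whose pairwise differences are invertible. Indeed, modulo each prime $p\mid k$ take the matrices of multiplication by $K$ distinct elements of $\F_{p^f}$, and apply the Chinese remainder theorem. The subgroups $\{(x,\alpha_ix):x\in\Z_k^f\}$ are pairwise complementary, so they form a frame in $\Z_k^{2f}$. Lemma~\ref{lem:stack} now gives (i).

For (ii), we first show that every group $E$ of odd order has a map $\phi:E\to E$ such that
\begin{equation}\label{eq:phi}
\phi(x)+\phi(z)\ne2\phi(y)\quad\text{for every non-trivial progression }(x,y,z).
\end{equation}
For $E=\Z_p$ take $\phi(x)=x^2$. Suppose that $\phi_0$ works for a subgroup $E_0$ and $\phi_1$ works for $E/E_0$. Fix coset representatives $a\mapsto\tilde a$, and put $\phi(\tilde a+b)=\widetilde{\phi_1(a)}+\phi_0(b)$ for $b\in E_0$. If a progression is non-trivial modulo $E_0$, then \eqref{eq:phi} holds modulo $E_0$. Otherwise it follows from the property of $\phi_0$.

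Put $E_j=\Z_{k_j}^f$. Since $E_{j+1}$ embeds in $E_j$, there are maps $\phi_j:E_{j+1}\to E_j$ satisfying \eqref{eq:phi}. Choose the $\alpha_i$ for $k=k_1$, and let
\[
X_i=\Bigl\{\bigl(x_j,\ \alpha_ix_j+\phi_j(x_{j+1})\bigr)_{j=1}^n:\ x_j\in E_j\Bigr\},
\]
where the term $\phi_n(x_{n+1})$ is omitted. This is a frame, by repeated use of Lemma~\ref{lem:stack}. Along a progression in $X_i$, each $x_j$ runs through a progression, and hence so does each $\phi_j(x_{j+1})$. By \eqref{eq:phi}, the coordinates $x_2,\dots,x_n$ are constant. So $x_1$ is not constant unless the progression is trivial.
\end{proof}

\subsection{Patterns}

We place members of a frame above the points of a subset $S$ of another group. Unions of lines indexed by a small group are used in this way for circulant graphs of small diameter; see Bevan, Erskine and Lewis \cite{BEL}.

\begin{definition}
Let $H$ have odd order, let $S\subseteq H$, and let $\tau:S\to\{\pm1,\dots,\pm K\}$. We call $\tau(s)$ the \emph{type} of $s$. A pair $(t,u)\in S^2$ \emph{serves} $h\in H$ if
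\[
h=2t-u,\qquad|\tau(t)|\ne|\tau(u)|,\qquad\text{and}\qquad\tau(u)=-\tau(h)\ \text{ in case }h\in S.
\]
We call $(S,\tau)$ a \emph{$K$-pattern} if every element of $H$ is served. A progression $(u,t,s)$ in $S$ is \emph{alternating} if $\tau(u)=-\tau(s)$ and $|\tau(t)|\ne|\tau(s)|$.
\end{definition}

The next proposition is the core of both constructions. It uses the fact that deleting one point from one factor of a tiling uncovers exactly one translate of the other factor. Grace and Voloch \cite{GV} exploit the same effect for two parabolas in characteristic $3$.

\begin{proposition}\label{prop:assembly}
Let $(S,\tau)$ be a $K$-pattern in $H$. Let $V$ have a $K$-frame of width at most $w$, where $w\ge3$, and let $N$ have a separator whose sets have size at most $c$. Assume one of the following.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The separator is strong.
\item $V$ and $N$ are vector spaces over $\F_p$ for an odd prime $p$, and every $h\in H$ is served by a pair $(h+d,h+2d)$ such that $d$ has order $p$ and $S\cap(h+\langle d\rangle)\subseteq\{h,h+d,h+2d\}$.
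\end{enumerate}
Then for every integer $r\ge|S|^2+100|S|\log w$,
\[
\aavo(H\times V\times N^r)\le|S|\sqrt{|V|}\,c^r.
\]
\end{proposition}

\begin{proof}
Translate the members of the frame so that $0\in X_i$, and put $X_{-i}=-X_i$. If $|i|\ne|j|$, then every element of $V$ has a unique representation in $2X_i+X_j$, and a unique one in $2X_i-X_j$. Let
\[
D_s=\{s\}\times X_{\tau(s)},\qquad D=\bigcup_{s\in S}D_s\subseteq H\times V.
\]
We apply Lemma~\ref{lem:lift} with two kinds of colourings. Points not mentioned receive colour $0$.

\emph{First kind.} Take $\lfloor100\log w\rfloor$ independent random maps from a $w$-element set to $\{1,2,3\}$. Since $w^3(26/27)^{\lfloor100\log w\rfloor}<1$, with positive probability every ordered triple of distinct elements is sent to $(1,2,3)$ by one of them. Fix such maps. For each $s\in S$, compose them with the $w$-colouring of $D_s$. Every non-trivial progression in $D_s$ is then coloured $(1,2,3)$ by one of the resulting colourings.

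\emph{Second kind.} For each non-trivial progression $(u,t,s)$ in $S$, give colour $1$ to $D_u$ and colour $3$ to $D_s$. Give colour $2$ to the single point $(t,0)$ if the progression is alternating, and to all of $D_t$ otherwise. There is one exception: in case (B) with $p=3$, we omit those non-alternating progressions that are rearrangements of alternating ones.

This gives at most $r$ colourings, and we add identically zero ones to reach $r$.

We check condition (a). A non-trivial progression in $D$ that is not contained in one $D_s$ lies over a non-trivial progression $(u,t,s)$ in $S$. If the latter is neither alternating nor omitted, the corresponding colouring gives $(1,2,3)$. If it is alternating, then the $V$-coordinates are $(-x',y,x)$ with $x,x'\in X_{\tau(s)}$ and $y\in X_{\tau(t)}$. Thus $2y+x'=2\cdot0+x$. Uniqueness gives $y=0$, so the colours are again $(1,2,3)$. Finally, suppose that $(u,t,s)$ was omitted. Then $V$ and $N$ are vector spaces over $\F_3$, where a progression is just a triple with sum zero. The order of the terms is therefore irrelevant in $V$ and in $N$, and the colouring of the alternating rearrangement satisfies (a).

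We check condition (b). Let $(h,v)\notin D$. Let $(t,u)$ serve $h$, and in case (B) let it be the pair given by the hypothesis. Write $v=2y-x$ with $y\in X_{\tau(t)}$ and $x\in X_{\tau(u)}$, so that $(h,v)=2(t,y)-(u,x)$. If $h\in S$, then $y\ne0$, since otherwise $v=-x\in X_{\tau(h)}$.

Suppose that some colouring gives $(t,y)$ and $(u,x)$ colours $i$ and $j$ with $2C_i-C_j\ne N$. Then $i$ and $j$ are non-zero. Since $t\ne u$, the colouring is of the second kind and belongs to a progression containing $t$ and $u$. We claim that this progression is $(u,t,h)$ or its reverse. In case (A) this holds because $i=2$. In case (B) the progression lies in $h+\langle d\rangle$, so its terms are $h,t,u$. For $p\ge5$ its middle term must be $t$. For $p=3$ the arrangements with another middle term are not alternating, while $(u,t,h)$ is, so they were omitted. This proves the claim. Hence $h\in S$ and the progression is alternating. Since $y\ne0$, the point $(t,y)$ has colour $0$, a contradiction.
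\end{proof}

\section{Complete $3$-AP-free sets in cyclic groups}\label{sec:cyclic}

\subsection{A pattern of almost optimal size}

\begin{lemma}\label{lem:pattern}
For every $\eta>0$ there are an integer $K$, a cyclic group $H$ of odd order, and a $K$-pattern $(S,\tau)$ in $H$ with $|S|\le(1+\eta)\sqrt{|H|}$.
\end{lemma}

\begin{proof}
Let $j$ be large and even, and put $H=\Z_{4^j-1}$, $B=B_j$ and $R=R_j$. Then $B$ is complete avoiding in $H$. The map $s\mapsto R-s$ is an involution of $B$ without fixed points. Give the two elements of each orbit the types $i$ and $-i$, using a new $i$ for each orbit.

Let $e=R/2\in H$. Then $e\notin B$, because $(0,e,R)$ is a non-trivial progression. Write $B=B'+B''$, where $B'=B_{j/2}$ and $B''=4^{j/2}B_{j/2}$. As $|B'||B|<|H|$, there is a $c\in H$ such that $E=c+\frac32B'$ is disjoint from $B$. With $F=2c+R-3B''$ we have
\[
2E-F=\{3t-R:t\in B\}.
\]
Start with the set $B\cup\{e\}\cup E\cup F$. For each $x\in(\{e\}\cup E\cup F)\setminus B$ in turn, choose $g$ such that none of $x+g,x+2g,x+3g$ lies in the current set, and add these three elements. Give $x,x+g,x+2g,x+3g$ the types $i,i',-i,-i'$, where $i$ and $i'$ are new. The current set always has at most $2^j+4(2^{j/2+1}+1)$ elements, and each of them excludes at most five values of $g$. So $g$ exists, and the final set $S$ has the required size when $j$ is large. Let $K$ be the largest type used.

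An element $s\in B$ is served by $(e,R-s)$. Each element of a quadruple $x,x+g,x+2g,x+3g$ is an end term of an alternating progression inside the quadruple, so it is served. Now let $h\notin S$, and write $h=2t-u$ with distinct $t,u\in B$. This pair serves $h$ unless $u=R-t$. In that case $h=3t-R=2t'-u'$ for some $t'\in E$ and $u'\in F$. Here $t'\ne u'$, since $h\notin S$. The only other element of $S$ of type $\pm\tau(t')$ is one of the three elements added for $t'$, and it is not in $F$. Hence $(t',u')$ serves $h$.
\end{proof}

\subsection{Reduction modulo $m$}

The following lemma trades an arbitrary auxiliary group $W$ for a cyclic group. No divisibility relation between $|W|$ and $m$ is needed.

\begin{lemma}\label{lem:transfer}
Let $W$ be a product of $d$ finite cyclic groups, let $j\ge4d$ be an integer, and suppose that
\[
\tfrac34|W|4^j\le m\le\bigl(1-4d\cdot4^{-\lfloor j/d\rfloor}\bigr)|W|4^j.
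\]
Then $\aavo(V\times\Z_m)\le2^j\aavo(V\times W)$ for every finite abelian group $V$.
\end{lemma}

\begin{proof}
Write $W=\Z_{n_1}\times\dots\times\Z_{n_d}$ and $j=j_1+\dots+j_d$, where $j_i\ge\lfloor j/d\rfloor\ge4$. Put $M_i=n_i(4^{j_i}-4)$ and $M=M_1\cdots M_d$. The hypothesis implies $\frac34M\le m\le M$.

Let $A$ be complete avoiding in $V\times W$. Regard it as a subset of $V\times\prod_i[0,n_i-1]$, and put
\[
A'=A+\Bigl(\{0\}\times\prod_in_iB_{j_i}\Bigr)\subseteq V\times\Z^d.
\]
Then $|A'|=2^j|A|$, and $A'$ is avoiding by the argument of Lemma~\ref{lem:ext}.

The interval $I_i=[n_i(2-R_{j_i}),\,n_i(2R_{j_i}-1)]$ has $M_i+1$ elements. We claim that $2A'-A'$ contains $V\times\prod_iI_i$. Given $(v,z)$ in this set, choose $(v,y)\in2A-A$ with $y_i\equiv z_i\pmod{n_i}$ for all $i$. Since $-n_i<y_i<2n_i$, the integer $(z_i-y_i)/n_i$ lies in $[-R_{j_i},2R_{j_i}]=2B_{j_i}-B_{j_i}$. The claim follows.

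Define
\[
\sigma(z)=z_1+M_1z_2+\dots+M_1\cdots M_{d-1}z_d,\qquad\pi(v,z)=(v,\ \sigma(z)\bmod m).
\]
The set $\sigma(\prod_iI_i)$ contains $M\ge m$ consecutive integers, so $2\pi(A')-\pi(A')=V\times\Z_m$.

To prove avoidance, let $a,b,c\in A'$ and $a+c-2b=(v,z)$, and suppose that $\pi(v,z)=0$. Then $v=0$, and
\[
|z_i|\le2n_i(R_{j_i}+1)=\tfrac23n_i(4^{j_i}+2)\le0.7M_i.
\]
Since $M_i\ge252$, we get $|\sigma(z)|\le0.7\cdot\frac{252}{251}M<m$, and so $\sigma(z)=0$. As $|z_i|<M_i$, this gives $z_1=0$, then $z_2=0$, and so on. Hence $a=b=c$.
\end{proof}

\subsection{Groups of large exponent}

To keep the auxiliary group small, we use the colouring version of Behrend's construction \cite{Behrend}.

\begin{lemma}\label{lem:behrend}
Let $k\le m$ and $m\ge3$. Then $\Z_k$ can be coloured with $\exp(O(\sqrt{\log m}))$ colours so that no non-trivial progression is monochromatic.
\end{lemma}

\begin{proof}
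Put $d=\lceil\sqrt{\log m}\rceil$ and $b=\lceil m^{1/d}\rceil$. Write $x\in[0,k-1]$ in base $b$ with digits $x_1,\dots,x_d$. Colour $x$ by $\lfloor2x/k\rfloor$, the numbers $\lfloor2x_i/b\rfloor$, and $\sum x_i^2$. There are at most $2^{d+1}db^2$ colours. For a monochromatic progression $(x,y,z)$ we have $|x+z-2y|<k$ and $|x_i+z_i-2y_i|<b$. So the digit vectors form a progression in $\Z^d$. They lie on a sphere, hence they coincide.
\end{proof}

\begin{proposition}\label{prop:large}
For every $\eps>0$ there is an integer $f\ge1$ such that, for every $L$ and all sufficiently large $m$, the following holds. Let $V$ be a group of odd order with a subgroup
\[
V_0\cong\Z_{k_1}^{2f}\oplus\dots\oplus\Z_{k_n}^{2f},\qquad k_{i+1}\mid k_i,\quad k_1\le m,
\]
of index at most $L$. Then $\aavo(V\times\Z_m)\le(1+\eps)\sqrt{m|V|}$.
\end{proposition}

\begin{proof}
Choose $0<\eta\le1/6$ with $(1+\eta)^2\le1+\eps$. Take $K$, $H$ and $(S,\tau)$ from Lemma~\ref{lem:pattern}, and choose $f$ with $3^f\ge K$. Below, implied constants and the lower bound on $m$ depend only on $\eps$ and $L$.

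Put $Q=V/V_0$ and $V'=V\times Q^{2f-1}$, so that $V'/V_0\cong Q^{2f}$. By Lemmas~\ref{lem:stack} and~\ref{lem:frames}, the group $V'$ has a $K$-frame $X_i=\widetilde Z_i+Y_i$. Here $(Z_i)$ is a frame in $Q^{2f}$, and $(Y_i)$ is the frame in $V_0$ given by Lemma~\ref{lem:frames}(ii). Colour $\tilde z+y\in X_i$ by $z$ together with the colours that Lemma~\ref{lem:behrend} gives to the first $f$ coordinates of $y$. No non-trivial progression is monochromatic, and there are $\exp(O(\sqrt{\log m}))$ colours. We may therefore regard this colouring as a map $\psi_i:X_i\to B_b$, where $\sqrt{\log m}\le b=O(\sqrt{\log m})$.

There are a real number $\xi$ with $4^b\le\xi\le2\cdot4^b$ and an integer $J$ such that $|H||Q|^{2f-1}\xi^24^J=(1+\eta)m$. By the prime number theorem, for large $m$ there is a prime $\ell\ge\xi$ with
\begin{equation}\label{eq:size}
(1+\eta)m\le|H||Q|^{2f-1}\ell^24^J\le(1+2\eta)m.
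\end{equation}
For large $m$ we also have $\ell>K$ and $\ell\ge3$. The lines $\{(z,iz):z\in\Z_\ell\}$, $1\le i\le K$, form a frame in $\Z_\ell^2$. By Lemma~\ref{lem:stack}, the sets
\[
X_i'=\{(x,\ z,\ iz+\psi_i(x)):x\in X_i,\ z\in\Z_\ell\}
\]
form a frame in $V'\times\Z_\ell^2$. Along a progression in $X_i'$, the values $\psi_i(x)$ form a progression modulo $\ell$. They are equal, because $\ell>2R_b$. Hence $x$ is constant, and a non-trivial progression has three distinct values of $z$. So this frame has width at most $\ell$.

Apply Proposition~\ref{prop:assembly}(A) with the separator in $N=\Z_{16}\times\Z_4$ from Lemma~\ref{lem:sep2}, and with $r=\lceil|S|^2+100|S|\log\ell\rceil=O(\sqrt{\log m})$. For
\[
W=H\times Q^{2f-1}\times\Z_\ell^2\times N^r
\]
it gives
\[
\aavo(V\times W)\le|S|\sqrt{|V'|}\,\ell\,8^r\le(1+\eta)\sqrt{|V||W|}.
\]
Put $j=J-3r$. Since $|N|=4^3$, inequality \eqref{eq:size} says that $(1+\eta)m\le|W|4^j\le(1+2\eta)m$. The group $W$ is a product of $d=O(\sqrt{\log m})$ cyclic groups, and $\log|W|=O(\sqrt{\log m})$. Thus $j/d$ is at least a positive constant times $\sqrt{\log m}$, and $4d\cdot4^{-\lfloor j/d\rfloor}\to0$. As $\frac34(1+2\eta)\le1$, Lemma~\ref{lem:transfer} applies for large $m$. It yields
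\[
\aavo(V\times\Z_m)\le(1+\eta)\sqrt{|V||W|4^j}\le(1+\eta)^2\sqrt{m|V|}.\qedhere
\]
\end{proof}

Taking $V$ trivial proves Theorem~\ref{thm:main} for cyclic groups. The general case needs a known fact about subgroups, a special case of a theorem of Klein \cite{Klein}. We include a direct proof.

\begin{lemma}\label{lem:interlace}
Let $G=\Z_{m_1}\oplus\dots\oplus\Z_{m_n}$ and $m_{n+1}=1$. If $m_{i+1}\mid m_i'\mid m_i$ for all $i$, then $G$ has a subgroup isomorphic to $\Z_{m_1'}\oplus\dots\oplus\Z_{m_n'}$ with cyclic quotient.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n$ be the standard generators, and put $g_{n+1}=0$. Let $G'$ be generated by the elements $e_i=(m_i/m_i')g_i-g_{i+1}$. Since $m_i'e_i=0$, the group $G'$ is a quotient of $\bigoplus_i\Z_{m_i'}$. The group $G/G'$ is generated by $g_1$, whose order there divides $\prod_im_i/m_i'$. Hence $|G'|\ge\prod_im_i'$, and the claim follows.
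\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the exponent of $G$. Then $G=G_1\times\Z_m$, where $G_1$ has odd order. Let $m_1,m_2,\dots$ be the invariant factors of $G_1$, ordered so that $m_{i+1}\mid m_i$ and continued by ones. Take $f$ from Proposition~\ref{prop:large}, and put $t=2f$. Define
\[
m_i^{(s)}=m_{\min(i+s,\ t\lceil i/t\rceil)}\qquad(0\le s\le t-1).
\]
Then $m_i^{(0)}=m_i$ and $m_{i+1}^{(s)}\mid m_i^{(s+1)}\mid m_i^{(s)}$. Applying Lemma~\ref{lem:interlace} $t-1$ times, we find a subgroup $V_0\cong\bigoplus_j\Z_{m_{tj}}^{t}$ of $G_1$ such that $G_1/V_0$ is generated by $t-1$ elements. Write $G_1/V_0$ as a product of at most $t-1$ cyclic groups.

By the cyclic case, there is an $m^*$, depending only on $\eps$, such that $\aavo(\Z_k)\le(1+\eps)^{1/t}\sqrt k$ for $k\ge m^*$. Let $V\le G_1$ be the preimage of the product of the factors of order less than $m^*$. Then $[V:V_0]\le(m^*)^t$, so Proposition~\ref{prop:large} applies to $V\times\Z_m$ once $m$ is large in terms of $\eps$. The quotient $G/(V\times\Z_m)$ is a product of fewer than $t$ cyclic groups of order at least $m^*$. Lemma~\ref{lem:ext} gives $\aavo(G)\le(1+\eps)^2\sqrt{|G|}$. Since $\eps$ is arbitrary, the theorem follows.
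\end{proof}

\subsection{All moduli}

We use the following result \cite[Corollary~3.5]{CN26}. If $\nu\ge1$ and $R$ is an integer with
\begin{equation}\label{eq:R}
\frac{3^\nu-1}{2}\le R\le\frac{4^\nu-1}{3},
\end{equation}
then there is an avoiding set $P\subseteq[0,R]$ with $|P|=2^\nu$ and $2P-P=[-R,2R]$. We attach one more digit to $P$.

\begin{lemma}\label{lem:digit}
Let $T\subseteq[0,\lambda]$ be complete avoiding modulo $k$, where $\lambda<k$. Suppose that $(2T-T)\cap[\alpha,\beta]$ meets every residue class modulo $k$. Then $A=T+kP$ is complete avoiding modulo $m$ whenever
\[
2kR+2\lambda<m<3kR+2k-(\beta-\alpha).
\]
\end{lemma}

\begin{proof}
The set $A$ is avoiding in $\Z$ and lies in $[0,kR+\lambda]$, so it is avoiding modulo $m$. Let $\beta-k-kR<z<\alpha+k+2kR$, and choose $y\in(2T-T)\cap[\alpha,\beta]$ with $y\equiv z\pmod k$. Then $(z-y)/k\in[-R,2R]$, so $z\in2A-A$. These values of $z$ include $m$ consecutive integers.
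\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
For $m\le80$ and $m\ne6$, the complete $3$-AP-free sets listed in \cite[Appendix~A]{CN26} have size at most $\sqrt{2m}$.

For $m\ge81$ we use the four sets below, with $\lambda=\max T$. They are translates of sets from the same appendix. The hypotheses of Lemma~\ref{lem:digit} are checked by listing $2T-T$.
\begin{center}
\small
\begin{tabular}{rllll}
\toprule
$k$&$T$&$[\alpha,\beta]$&moduli for given $R$&moduli for given $\nu$\\
\midrule
$1$&$\{0\}$&$[0,0]$&$[2R+1,\,3R+1]$&$[3^\nu,\,4^\nu]$\\
$7$&$\{0,1,3\}$&$[-3,6]$&$[14R+7,\,21R+4]$&$[7\cdot3^\nu,\,7\cdot4^\nu-3]$\\
$21$&$\{0,2,7,8,11\}$&$[-11,22]$&$[42R+23,\,63R+8]$&$[21\cdot3^\nu+2,\,21\cdot4^\nu-13]$\\
$34$&$\{0,4,5,7,11,12,16\}$&$[-11,25]$&$[68R+33,\,102R+31]$&$[34\cdot3^\nu-1,\,34\cdot4^\nu-3]$\\
\bottomrule
\end{tabular}
\end{center}
The last column is the union of the previous one over the range \eqref{eq:R}. There are no gaps, because $R=1$ for $\nu=1$, and $R\ge4$ for $\nu\ge2$.

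Write $m=x\cdot4^\mu$ with $16<x\le64$ and $\mu\ge1$, and choose $k$ and $\nu$ as follows.
\begin{center}
\begin{tabular}{c|cccc}
&$16<x<18$&$18\le x\le27$&$27<x<32$&$32\le x\le64$\\
\hline
$(k,\nu)$&$(21,\mu)$&$(7,\mu+1)$&$(34,\mu)$&$(1,\mu+3)$\\
$|A|$&$5\cdot2^\mu$&$6\cdot2^\mu$&$7\cdot2^\mu$&$8\cdot2^\mu$
\end{tabular}
\end{center}
In the first case $\mu\ge2$, since $m\ge81$. In each case $m$ lies in the corresponding range of moduli, and $|A|^2\le2x\cdot4^\mu=2m$.
\end{proof}

\section{Complete $3$-AP-free sets in vector spaces}\label{sec:vector}

In view of Theorem~\ref{thm:main}, it remains to treat groups of bounded exponent. These have no long cyclic factor, so we need a separator in odd characteristic. Its size is now unimportant, since only a bounded number of copies will be used.

\subsection{A separator from quadratic graphs}

Graphs of anisotropic quadratic maps were used as complete avoiding sets in \cite{CN26,GV}. We take three parallel slices of one such graph, and a slice of a second one. We need Weil's bound in the following form \cite[Chapter~II, Theorems~2C$'$ and~2G]{Schmidt}. Let $q$ be odd, let $\chi$ be the quadratic character of $\F_q$, and let $\psi$ be any additive character. If $F\in\F_q[x]$ is squarefree and non-constant, then
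\begin{equation}\label{eq:weil}
\Bigl|\sum_{x\in\F_q}\chi(F(x))\psi(x)\Bigr|\le\deg F\cdot\sqrt q.
\end{equation}

\begin{lemma}\label{lem:sepp}
For every odd prime $p$, some finite vector space over $\F_p$ has a separator.
\end{lemma}

\begin{proof}
Let $q>4p^2$ be a large power of $p$. There is a non-zero square $z\in\F_q$ such that $2-z$ and $2z-1$ are nonsquares. Indeed, by \eqref{eq:weil} the number of such $z$ is $q/8+O(\sqrt q)$ for $p\ge5$. For $p=3$ we have $2-z=2z-1$, and the number is $q/4+O(\sqrt q)$. Fix a nonsquare $\delta$ and put $\delta'=\delta z$. Then $\delta'$ is a nonsquare, while $2\delta-\delta'$ and $2\delta'-\delta$ are non-zero squares.

Let $U$ be an additive subgroup of index $p$ in $\F_q$, and fix $a\in\F_q\setminus U$. In $N=U\times\F_q\times\F_q$ define
\[
P(\theta,\omega)=\{(x,\ y,\ (x+\omega)^2-\theta y^2):x\in U,\ y\in\F_q\},
\]
and put
\[
C_0=P(\delta',0),\qquad C_1=P(\delta,-a),\qquad C_2=P(\delta,0),\qquad C_3=P(\delta,a).
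\]
For a nonsquare $\theta$, the form $\Phi(x,y)=x^2-\theta y^2$ vanishes only at the origin, and $\Phi(v-d)+\Phi(v+d)-2\Phi(v)=2\Phi(d)$. Hence every $C_i$ is avoiding. A progression in $C_1\times C_2\times C_3$ would give a progression of points $(x+\omega,y)$ whose difference $d$ has its first coordinate in $a+U$. Then $d\ne0$, and the same identity gives a contradiction.

It remains to show that $2P(\theta_1,\omega_1)-P(\theta_2,\omega_2)=N$ for the pairs $(C_i,C_i)$, $(C_0,C_i)$ and $(C_i,C_0)$. Put $\gamma=2\theta_2-\theta_1$. For these pairs $\gamma\ne0$, and either $\gamma$ is a square or $\omega_1=\omega_2$. To represent $(x_0,y_0,z_0)\in N$, use the points with parameters $(x,y)$ and $(2x-x_0,2y-y_0)$. After completing squares, the condition on the third coordinate becomes
\[
(x+\omega)^2-\gamma(y+\omega')^2=c,\qquad x\in U,\quad y\in\F_q,
\]
where $\omega=\omega_2-\omega_1-x_0$, and $\omega',c\in\F_q$ are constants.

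Let $c=0$. If $\gamma$ is a square, every $x\in U$ gives a solution. If $\omega_1=\omega_2$, take $x=x_0$ and $y=-\omega'$. Now let $c\ne0$. The number of solutions is
\[
\sum_{x\in U}\Bigl(1+\chi\bigl(\gamma((x+\omega)^2-c)\bigr)\Bigr).
\]
The indicator function of $U$ is an average of $p$ additive characters. By \eqref{eq:weil}, the sum is therefore at least $q/p-2\sqrt q>0$.
\end{proof}

\subsection{All dimensions}

The extra factor $H_0$ below will absorb the small components of a general group.

\begin{proposition}\label{prop:vector}
For every group $H_0$ of odd order and every odd prime $p$, there are constants $C(H_0,p)$ and $n_0(H_0,p)$ such that
\[
\aavo(H_0\times\F_p^n)\le C(H_0,p)\,p^{n/2}\qquad(n\ge n_0(H_0,p)).
\]
\end{proposition}

\begin{proof}
Let $H=H_0\times\F_p^k$. Choose $\tau:H\to\{0,\pm1,\pm2\}$ uniformly at random, and put $S=\{h:\tau(h)\ne0\}$. For $h\in H$, $i\in\{\pm1,\pm2\}$ and $0\ne d\in\F_p^k$, consider the event
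\[
\tau(h+d)=3-|i|,\qquad\tau(h+2d)=-i,\qquad\tau(h+cd)=0\quad(3\le c\le p-1).
\]
It has probability $5^{1-p}$. For fixed $h$ and $i$, the events belonging to pairwise non-proportional vectors $d$ are independent. So the probability that for some $h$ and $i$ none of the events occurs is at most
\[
4|H_0|p^k\bigl(1-5^{1-p}\bigr)^{(p^k-1)/(p-1)}.
\]
This is less than $1$ for all $k\ge k_0$, where $k_0=k_0(H_0,p)$. For such $k$, fix a $\tau$ for which every pair $(h,i)$ has a suitable $d$. Use $i=\tau(h)$ for $h\in S$, and $i=1$ otherwise. This shows that $(S,\tau)$ is a $2$-pattern with the property required in Proposition~\ref{prop:assembly}(B).

Let $N\cong\F_p^\nu$ be the space from Lemma~\ref{lem:sepp}. Put $M=|H_0|p^{k_0+1}$ and $r=\lceil M^2+100M\log p\rceil$. For $n\ge k_0+r\nu+2$, choose $k\in\{k_0,k_0+1\}$ so that $n-k-r\nu$ is even, and let $V=\F_p^{n-k-r\nu}$. By Lemma~\ref{lem:frames}(ii) with $f=1$, the space $V$ has a $2$-frame of width at most $p$. Since $H\times V\times N^r\cong H_0\times\F_p^n$, Proposition~\ref{prop:assembly} gives
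\[
\aavo(H_0\times\F_p^n)\le M|N|^r\sqrt{|V|}\le M|N|^rp^{n/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Take $m_0$ from Theorem~\ref{thm:main} with $\eps=1$. We may assume that the exponent of $G$ is less than $m_0$. Thus
\[
G=\bigoplus_{p^e<m_0}\Z_{p^e}^{\,n_{p,e}},
\]
where the sum is over odd prime powers. Let $n_1$ be the maximum of $n_0(\{0\},p)$ over the odd primes $p<m_0$. Let $H_0$ be the sum of the components with $n_{p,e}<n_1$. There are only finitely many possibilities for $H_0$. Hence, apart from finitely many groups $G$, some component has multiplicity $n=n_{p,e}\ge\max\{n_1,n_0(H_0,p)\}$.

Then $G$ has the quotient $H_0\times\F_p^n$, obtained from $H_0$ and this component. The kernel has a chain of subgroups with at most $m_0^2$ successive quotients, each of the form $\F_{p'}^{n'}$ with $p'<m_0$ and $n'\ge n_1$. Apply Proposition~\ref{prop:vector} to all these groups, and combine the bounds by Lemma~\ref{lem:ext}. Only finitely many constants occur, so $\aavo(G)\le C\sqrt{|G|}$ for an absolute constant $C$. Finally, enlarge $C$ so that the trivial bound $a(3\text{-}\AP,G)\le|G|$ covers the finitely many excluded groups.
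\end{proof}

\begin{remark}
The hypotheses of Theorems~\ref{thm:main} and~\ref{thm:odd} cannot simply be dropped. In $\F_3^n$ we have $2a-b=-(a+b)$, so $\aavo(\F_3^n)\ge(\sqrt2-o(1))3^{n/2}$; see \cite{GV}. Thus the constant $1$ needs a condition on the exponent. Some condition on the Sylow $2$-subgroup is needed in both theorems. A set $A$ with $2A-A=G$ maps onto $G/2G$, so $\aavo(\Z_m\times\Z_2^n)\ge2^n$. Moreover, $\Z_2^n$ contains no $3$-AP, so $a(3\text{-}\AP,\Z_2^n)=2^n$.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{thm:main} determines $\aavo(\Z_m)$ asymptotically, and Theorem~\ref{thm:odd} determines the order of magnitude of $a(3\text{-}\AP,G)$ for every group of odd order. Two questions about constants are not settled here.

The first concerns ordinary completeness, where a point may also be covered as a midpoint. For odd $m$ we now have
\[
\sqrt{2/3}\le\frac{a(3\text{-}\AP,\Z_m)}{\sqrt m}\le1+o(1).
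\]
By the counting bound for $\aavo$, any smaller constant in the upper bound must make essential use of midpoints. We do not know whether the ratio converges.

The second concerns a fixed small prime. The constant $C$ in Theorem~\ref{thm:odd} is very large, and we have not tried to optimize it. It would be interesting to decide whether $\aavo(\F_p^n)=(1+o(1))p^{n/2}$ as $n\to\infty$ for each fixed $p\ge5$.

\end{document}
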